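\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\epsilon}

\title[The Hunter--Saxton hierarchy and Chern numbers]{The Hunter--Saxton hierarchy and Chern numbers of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chern numbers of compact hyper-K\"ahler manifolds are conjectured to be positive. We study this conjecture for generalized Kummer varieties and for Hilbert schemes of points on K3 surfaces.

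We show that the generating function of all Chern numbers of generalized Kummer varieties solves the Hunter--Saxton hierarchy, and that the corresponding function for K3 surfaces solves an associated linear system. Both systems are recursions with nonnegative coefficients.

We do not prove the conjecture, but we use these recursions to reduce it, for both series, to Chern monomials whose number of factors is at most logarithmic in the dimension. We also determine the sign of the Chern class of a generalized Kummer variety on each locus where an odd number of points collide.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Chern numbers of hyper-K\"ahler manifolds}
Let $\Sigma^{[n]}$ denote the Hilbert scheme of $n$ points on a smooth complex surface $\Sigma$. Two infinite series of compact hyper-K\"ahler manifolds are known \cite{Be}. One consists of the varieties $S^{[n]}$ for a K3 surface $S$, of dimension $2n$. The other consists of the \emph{generalized Kummer varieties} $K_n$, of dimension $2n-2$. Here $K_n$ is the fiber over $0$ of the summation map $A^{[n]}\to A$ for an abelian surface $A$; in particular, $K_1$ is a point.

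The odd Chern classes of these varieties vanish rationally. For a partition $\mu$, we write $c_{2\mu}=\prod_i c_{2\mu_i}$ for the corresponding monomial in the Chern classes of the tangent bundle.

\begin{conjecture}\label{conj}
If $X$ is a compact hyper-K\"ahler manifold and $2|\mu|=\dim X$, then $\int_X c_{2\mu}>0$.
\end{conjecture}

The question goes back to Sawon \cite{Sa} and Nieper-Wisskirchen \cite{N}; see \cite[Sec.~5]{J} and \cite[Sec.~4]{OSV}. It is supported by computations in small dimensions \cite{EGL,N}. Oberdieck, Song and Voisin computed the top Chern characters of $S^{[n]}$ and $K_n$ for all $n$, and found the signs of the Chern \emph{character} numbers of $K_n$ \cite[Thms.~3.1, 3.2, Prop.~3.7]{OSV}. Since Newton's identities alternate in sign, this does not give the signs of the Chern numbers.

We do not prove Conjecture \ref{conj} for either series. We find differential equations that determine all Chern numbers of both, and use them to remove from the conjecture every monomial containing a factor of small degree.

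\subsubsection{Generating functions}
Set
$$p_j=(-1)^j\frac{(2j)!}{2}\,\ch_{2j}(T),\qquad \Theta=\exp\Big(\sum_{j\geq 1}t_jp_j\Big).$$
If the Chern roots of $T$ are $\pm w_i$, then $p_j$ and $c_{2k}$ are the power sums and the elementary symmetric functions of the $-w_i^2$. So, on a hyper-K\"ahler manifold, $p_1=c_2$ and
\begin{equation}\label{newton}
k\,c_{2k}=\sum_{j=1}^k(-1)^{j-1}p_j\,c_{2k-2j}.
\end{equation}
Write $D=q\,\partial/\partial q$ and $\partial_j=\partial/\partial t_j$. We let $D^{-1}$ denote the inverse of $D$ on series without constant term.

\begin{definition}
Set
$$F=\sum_{n\geq 1}\frac{q^n}{n^4}\int_{K_n}\Theta,\qquad H=\sum_{n\geq 0}q^n\int_{S^{[n]}}\Theta,$$
and let $\psi(z)=1+O(q)$ be the unique power series satisfying
\begin{equation}\label{string}
D^2\psi=z^2\,(D^3F)\,\psi .
\end{equation}
\end{definition}

\begin{theorem}\label{hierarchy}
For all $j\geq 1$, we have
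\begin{align}
\partial_jF&=\frac{(2j)!}{2}\,[z^{2j+2}]\,\psi^2,\label{Feq}\\
\partial_jH&=(2j)!\,[z^{2j}]\Big(\psi^2\,DH+H\,(D-1)(\psi^2)+12\,H\,D^{-1}\big(\psi D^2\psi-(D\psi)^2\big)\Big).\label{Heq}
\end{align}
\end{theorem}

These equations determine $F$ and $H$ from the initial values $F|_{t=0}=q$ and $H|_{t=0}=1$. Setting $r=DF$, we find for example
$$r=q+3t_1q^2+(14t_1^2+20t_2)q^3+\cdots,\qquad H=1+24t_1q+(414t_1^2+180t_2)q^2+\cdots.$$
This gives the known values $(c_2^2,c_4)=(756,108)$ for $K_3$ and $(828,324)$ for $S^{[2]}$.

For $j=1$, equation (\ref{Feq}) says that $v=-4r$ solves the Hunter--Saxton equation $D(\partial_1v+vDv)=\frac12(Dv)^2$. Its spectral problem is (\ref{string}), and the equations with $j>1$ are the higher flows of its hierarchy; see \cite{HZ}.

Generating functions of this kind were recently studied by Wang and Zhou \cite{WZ}. For odd Chern characters they show that the free energy is a quadratic form, and they observe that no such description holds for even ones. Theorem \ref{hierarchy} describes the even case for K3 and abelian surfaces.

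\subsubsection{Removing small factors}
The right-hand sides of (\ref{Feq}) and (\ref{Heq}) are polynomials with nonnegative coefficients in the coefficients of $F$ and $H$. Estimating these polynomials gives the following.

\begin{theorem}\label{small}
Let $X$ be $K_n$ or $S^{[n]}$, and set $M=20$ or $M=164$, respectively. Suppose that Conjecture \ref{conj} holds for the generalized Kummer varieties of dimension less than $\dim X$ and, if $X=S^{[n]}$, also for $S^{[m]}$ with $m<n$. If $2k+2|\mu|=\dim X$ and
$$k=1\qquad\text{or}\qquad 1\leq k\leq \frac{n}{M(1+\log n)},$$
then $\int_X c_{2k}\,c_{2\mu}>0$.
\end{theorem}

There is no restriction on $\mu$, which may have several large parts. Considering a counterexample of least dimension, we deduce the following.

\begin{corollary}\label{reduction}
Conjecture \ref{conj} holds for all $K_n$ if and only if it holds, on each $K_n$, for the monomials with fewer than $20(1+\log n)$ factors. If it does, then it holds for all $S^{[n]}$ if and only if it holds, on each $S^{[n]}$, for the monomials with fewer than $164(1+\log n)$ factors.
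\end{corollary}

Thus only $\exp(O(\log^2n))$ of the Chern numbers of $K_n$ and $S^{[n]}$ remain to be treated. The simplest ones not reached by our method are $c_{2a}c_{2b}$ with $a$ and $b$ of comparable size.

\subsubsection{Collision loci}
For $N\geq 2$, let $W_N\subset\Sigma^{[n]}$ be the reduced locus of subschemes having a point of multiplicity at least $N$. It has codimension $N-1$. For odd $N\geq 3$, set
$$I(N,n)=\frac{(-1)^{(N-1)/2}}{N\,n^4}\int_{W_N\cap K_n}c(T_{K_n}),$$
and set $I(1,n)=\sum_{d|n}d$.

\begin{theorem}\label{collision}
For odd $N\geq 3$, we have
\begin{equation}\label{squares}
I(N,n)=\frac{1}{2n^2}\sum_{\substack{i+j=N-1\\ i,j\ \mathrm{odd}}}\ \sum_{a+b=n}(ib-ja)^2\,I(i,a)\,I(j,b),
\end{equation}
where all indices are positive. In particular, $I(N,n)>0$ for all $n\geq N$.
\end{theorem}

When $n=N$, the integral is over punctual Hilbert schemes, and its value can be read off from Boissi\`ere's formula \cite{Bo} for the Chern classes of $(\C^2)^{[n]}$.

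\subsection{Sums over partitions}
By localization, $F$ and $\frac1{24}\log H$ are the first two terms of the logarithm of a sum over partitions, weighted by an arbitrary even function of the hook lengths. Adding a box to a partition pairs off the poles of a certain average. This is an instance of Nekrasov's Dyson--Schwinger equations \cite{Ne}; see also \cite{BGG}. The resulting bounds on poles show that each series we need is determined by its first three Taylor coefficients.

The appearance of a string equation such as (\ref{string}) for a translation-invariant interaction is familiar from Krein's theory of convolution equations \cite{Kr}. The other relations that we prove have the shape of the genus zero and genus one relations of Dijkgraaf and Witten \cite{DW}. Our proofs are algebraic and use neither theory.

\subsection{Outline}
In Section \ref{secloc}, we express our generating functions as sums over partitions. In Section \ref{secpoles}, we study the poles of these sums and prove Theorem \ref{hierarchy}. Theorem \ref{small} is proved in Section \ref{secpos}, and Theorem \ref{collision} in Section \ref{seccoll}.

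\subsection{Notation}
We set $\Lambda=\Q[t_1,t_2,\ldots]$ and write $[z^m]g$ for the coefficient of $z^m$ in $g$. A subscript $x$ denotes a partial derivative. For a box $\square$ of a partition $\lambda$, we let $h(\square)$ denote its hook length and $c(\square)$ its content, that is, its column index minus its row index.

\section{Reduction to the plane}\label{secloc}

\subsection{Denominators}
Let $\alpha$ be a formal linear combination, with independent variables as coefficients, of the classes $p_j$, $\ch_m(\cO^{[n]})$ and $[W_N]$ on $\Sigma^{[n]}$. Here $\cO^{[n]}$ is the tautological bundle, and the coefficient of $p_j$ is $t_j$. Let a torus act on $\C^2$ with tangent weights $\eps_1,\eps_2$, and define by localization
$$Z(q;\eps_1,\eps_2)=\sum_{n\geq 0}q^n\int_{(\C^2)^{[n]}}e^{\alpha}.$$
Its coefficients are homogeneous symmetric rational functions of $\eps_1,\eps_2$.

For a line bundle $L$ on $\Sigma$, set $L_n=c_1(L^{[n]})-c_1(\cO^{[n]})$. Suppose that $\Sigma$ is projective and toric, with tangent weights $\eps_1^P,\eps_2^P$ at a fixed point $P$, and that $L$ has weight $l_P$ there. A fixed point of $\Sigma^{[n]}$ is a tuple of partitions $(\lambda_P)$. The restriction of $\alpha$ to this point is the sum of its restrictions to the $\lambda_P$, and that of $L_n$ is $\sum_P|\lambda_P|l_P$. As in \cite{GNY} or \cite[Sec.~6.2]{A}, localization therefore gives
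\begin{equation}\label{toric}
\log\sum_nq^n\int_{\Sigma^{[n]}}e^{\alpha+L_n}=\sum_P\log Z(qe^{l_P};\eps_1^P,\eps_2^P).
\end{equation}

\begin{lemma}\label{regular}
The coefficients of $G=\eps_1\eps_2\log Z$ are polynomials in $\eps_1,\eps_2$.
\end{lemma}
\begin{proof}
Take $\Sigma=\mathbb P^1\times\mathbb P^1$ and $L=\cO(a,b)$. The tangent weights are $(\pm\eps_1,\pm\eps_2)$, and we may take the weights of $L$ to be $a\eps_1+b\eps_2$, $a\eps_1$, $b\eps_2$ and $0$. As $\Sigma^{[n]}$ is compact, the coefficients of (\ref{toric}) are power series in $\eps_1,\eps_2$. The alternating sum of its $q^n$-coefficients over $a,b\in\{0,1\}$ is
$$(e^{n\eps_1}-1)(e^{n\eps_2}-1)\,[q^n]\log Z(q;\eps_1,\eps_2).$$
Hence the coefficients of $G$ are power series. They are homogeneous, so they are polynomials.
\end{proof}

\subsection{Universal series}
Write
$$G=G_0+G'(\eps_1+\eps_2)+G_1\eps_1\eps_2+G''(\eps_1+\eps_2)^2+\cdots.$$
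Applying localization on $\Sigma$ to the right-hand side of (\ref{toric}), we obtain the non-equivariant identity
\begin{equation}\label{universal}
\log\sum_nq^n\int_{\Sigma^{[n]}}e^{\alpha+L_n}
=\int_\Sigma\Big(\frac{c_1(L)^2}{2}D^2G_0+c_1(L)c_1\,DG'+c_2\,G_1+c_1^2\,G''\Big).
\end{equation}

\begin{proposition}\label{compare}
Let $\alpha=\sum_jt_jp_j+s[W_N]$, with $s^2=0$. Then
$$G_0=\sum_{n\geq1}\frac{q^n}{n^4}\int_{K_n}e^\alpha,\qquad H=\exp\big(24\,G_1|_{s=0}\big).$$
\end{proposition}
\begin{proof}
We first check that the left-hand side of (\ref{universal}) is a universal linear function of the four Chern numbers of $(\Sigma,L)$, for all smooth projective $\Sigma$. For $s=0$, this is \cite[Thm.~4.2]{EGL}.

For the coefficient of $s$, which is needed only in Section \ref{seccoll}, we use the Nakajima operators $\fq_m$ \cite{Na}. We have
$$\sum_ne^{L_n}\big(1+s[W_N]\big)=\exp\big(\fq_1(e^{c_1(L)})+s\,\fq_N(e^{Nc_1(L)})\big)|0\rangle .$$
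By \cite{BN}, the multiplicative class $\sum_n\Theta(T_{\Sigma^{[n]}})$ has the form $\exp(\sum_\nu\fq_\nu(\gamma_\nu))|0\rangle$. Here $\gamma_\nu$ is a universal polynomial in $c_1(\Sigma),c_2(\Sigma)$, and $\fq_\nu(\gamma_\nu)$ is the product $\prod_i\fq_{\nu_i}$ evaluated on the diagonal push-forward of $\gamma_\nu$. By the Heisenberg relations, the logarithm of the pairing of these two exponentials is a sum over connected contractions. Each contributes the integral over $\Sigma$ of a universal polynomial in $c_1(L),c_1(\Sigma),c_2(\Sigma)$, which proves linearity.

The Chern numbers of toric pairs span $\Q^4$, so (\ref{universal}) holds for every $(\Sigma,L)$. Taking $(\Sigma,L)=(S,\cO)$ gives the formula for $H$.

For $G_0$, we argue as in \cite{N}. Translation defines an \'etale map $A\times K_n\to A^{[n]}$ of degree $n^4$. It pulls $\alpha$ back to $\alpha|_{K_n}$, and $L_n$ to $n\,c_1(L)+L_n|_{K_n}$. So for $n\geq1$,
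$$\int_{A^{[n]}}e^{\alpha+L_n}=\frac{1}{2n^2}\int_Ac_1(L)^2\int_{K_n}e^{\alpha+L_n}.$$
Now take $L$ ample, replace it by $L^{\otimes m}$, and compare coefficients of $m^2$ in (\ref{universal}).
\end{proof}

\subsection{Hook lengths}
Specialize $\eps_1=i\hbar$ and $\eps_2=-i\hbar$. The tangent weights at the fixed point $\lambda$ are then $\pm i\hbar h(\square)$, and the weights of $\cO^{[n]}$ are $i\hbar c(\square)$, for a suitable labeling of the fixed points \cite{Na}. Set
$$\theta(x)=x\exp\Big(-\frac12\sum_jt_jx^{2j}\Big),\qquad
\mathsf w_\lambda=\prod_{\square\in\lambda}\frac{q}{\theta(\hbar h(\square))^2}.$$
By Proposition \ref{compare},
\begin{equation}\label{expansion}
\log\sum_\lambda\mathsf w_\lambda=\hbar^{-2}F+F_1+O(\hbar^2),\qquad F_1=\frac1{24}\log H .
\end{equation}
For a function $g$ on partitions, set $\langle g\rangle=\sum_\lambda\mathsf w_\lambda g_\lambda/\sum_\lambda\mathsf w_\lambda$. Covariances and cumulants are taken with respect to this average.

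Let $a_i$ and $b_i$ denote $\hbar$ times the contents of the addable and removable boxes of $\lambda$, respectively, and set
\begin{equation}\label{Edef}
E_\lambda(z)=1+4\sinh^2(z\hbar/2)\sum_{\square\in\lambda}e^{z\hbar c(\square)}=\sum_ie^{za_i}-\sum_ie^{zb_i}.
\end{equation}
The two standard formulas for the character of the tangent space at $\lambda$, in terms of contents and of hooks \cite[Ch.~5]{Na}, give
\begin{equation}\label{hooks}
E_\lambda(z)E_\lambda(-z)=1+8\sinh^2(z\hbar/2)\sum_{\square\in\lambda}\cosh\big(z\hbar h(\square)\big).
\end{equation}

Apply Lemma \ref{regular} with the classes $\ch_m(\cO^{[n]})$ included in $\alpha$. It shows that a joint cumulant of $d$ coefficients of $E_\lambda$ is a series in $\hbar^2$ divisible by $\hbar^{2d-2}$. We may therefore write
\begin{align*}
\langle E(z)\rangle&=\psi(z)+\hbar^2\psi^1(z)+O(\hbar^4),\\
\Cov\big(E(z),E(u)\big)&=\hbar^2C(z,u)+O(\hbar^4).
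\end{align*}
Proposition \ref{onepoint} will show that this $\psi$ is the series defined in the introduction.

The coefficient of $z^m$ in $E_\lambda$ is $O(\hbar^m)$, while $\mathsf w_\lambda=O(\hbar^{-2|\lambda|})$. Hence each $q$-coefficient of $\psi$, $\psi^1$ and $C$ is a polynomial in $z$ and $u$. Transposing partitions shows that $\psi$ and $\psi^1$ are even and that $C(-z,-u)=C(z,u)$. Finally, $E_\lambda=1+z^2\hbar^2|\lambda|+O(z^3)$, so
\begin{equation}\label{initial}
\psi=1+z^2r+O(z^4),\quad \psi^1=z^2DF_1+O(z^4),\quad C(z,u)=z^2D\psi(u)+O(z^3).
\end{equation}

\section{Pole cancellation}\label{secpoles}

\subsection{Adding a box}
Set
$$\Xi_\lambda(x)=\frac{\prod_i\theta(x-a_i)}{\prod_i\theta(x-b_i)}.$$
We expand $\Xi_\lambda^{\pm1}$ in powers of $\hbar$, with coefficients in $\Lambda((x))$.

\begin{proposition}\label{loop}
The series $\langle\,\Xi_\lambda+q/\Xi_\lambda\,\rangle$ contains no negative powers of $x$. If $O_\lambda=\sum_{\square}e^{u\hbar c(\square)}$, the same is true of
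$$\Cov\big(\Xi_\lambda+q/\Xi_\lambda,\,O_\lambda\big)+q\,e^{ux}\langle\,1/\Xi_\lambda\,\rangle .$$
\end{proposition}
\begin{proof}
The coefficient of a monomial in $q$ and $t$ in $\sum_\lambda\mathsf w_\lambda(\Xi_\lambda+q/\Xi_\lambda)$ is a rational function of $x$ with at most simple poles. We show that the residues cancel in pairs.

Let $\nu$ be obtained from $\lambda$ by adding a box of content $a/\hbar$. Then $\Xi_\lambda$ has a simple zero at $a$, and
$$\Xi_\nu(x)=\Xi_\lambda(x)\,\frac{\theta(x-a+\hbar)\,\theta(x-a-\hbar)}{\theta(x-a)^2}.$$
So the residues of $\Xi_\nu$ and $1/\Xi_\lambda$ at $a$ are $-\theta(\hbar)^2\,\Xi_\lambda'(a)$ and $1/\Xi_\lambda'(a)$.

By (\ref{Edef}) and (\ref{hooks}), adding the box increases $\sum_\square\cosh(z\hbar h(\square))$ by
$$\cosh z\hbar+\sum_{a_i\neq a}\cosh z(a-a_i)-\sum_i\cosh z(a-b_i).$$
Since $\theta^2$ is even, it follows that
$$\frac{\mathsf w_\nu}{\mathsf w_\lambda}=\frac{q}{\theta(\hbar)^2\,\Xi_\lambda'(a)^2}.$$
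The residues of $\mathsf w_\nu\Xi_\nu$ and $q\mathsf w_\lambda/\Xi_\lambda$ at $a$ therefore cancel. Every pole belongs to exactly one such pair, which proves the first assertion.

For the second, replace $\mathsf w_\lambda$ by $\mathsf w_\lambda(1+sO_\lambda)$ with $s^2=0$. This multiplies $\mathsf w_\nu/\mathsf w_\lambda$ by $1+se^{ua}$, so the same argument applies to $\Xi_\lambda+q(1+se^{ux})/\Xi_\lambda$. Now take the coefficient of $s$.
\end{proof}

\subsection{A vanishing criterion}
We work in the ring $\Lambda((x))[[q]]$, and let $\cP=\Lambda[[x,q]]$. For $g\in z\Lambda[z][[q]]$, set
$$\widehat g=g(-\partial_x)\log\theta(x)\in\Lambda((x))[[q]].$$
By (\ref{Edef}), we have $\Xi_\lambda=\theta\exp\widehat{(E_\lambda-1)}$, order by order in $\hbar$. Set
$$\Xi=\theta\exp\widehat{(\psi-1)},\qquad U=\Xi+q/\Xi,\qquad \Delta=\Xi-q/\Xi .$$
These series are odd in $x$ and congruent to $\theta$ modulo $q$. The bound on cumulants gives
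\begin{equation}\label{cumulant}
\langle\,\Xi_\lambda^{\pm1}\rangle=\Xi^{\pm1}\Big(1+\hbar^2\big(\pm\widehat{\psi^1}+\tfrac12B\big)+O(\hbar^4)\Big),
\end{equation}
where $B$ is the even series
$$B(x)=C(-\partial_x,-\partial_y)\big(\log\theta(x)\log\theta(y)\big)\Big|_{y=x}.$$
By Proposition \ref{loop}, we have $U\in\cP$, and so $\Delta^2=U^2-4q\in\cP$.

Set $\cP_m=\Delta^{-m}\cP$. Then $\cP_m\subset\cP_{m+2}$, and both $\partial_x$ and $D$ map $\cP_m$ to $\cP_{m+2}$. Write $\chi=\log\Xi$; only its derivatives will be used. Differentiating $U$ and $\Delta^2$, and writing $V=DU-U/2$, we find
\begin{equation}\label{first}
\chi_x=\frac{U_x}{\Delta},\qquad D\chi=\frac12+\frac{V}{\Delta},\qquad \Delta_x=\frac{UU_x}{\Delta},\qquad D\Delta=\frac{UV}{\Delta}+\frac\Delta2 .
\end{equation}
In particular,
\begin{equation}\label{second}
\widehat{z^2\psi}=\chi_{xx},\qquad \widehat{zD\psi}=-D\chi_x,\qquad \widehat{D^2\psi}=D^2\chi
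\end{equation}
all lie in $\cP_3$.

\begin{lemma}\label{vanish}
If $g\in z^4\Lambda[z][[q]]$ and $\widehat g\in\cP_3$, then $g=0$.
\end{lemma}
\begin{proof}
Otherwise, let $g_dq^d$ be the lowest nonzero term of $g$. Then $\widehat{g_d}$ has a pole at $x=0$ of order $\deg g_d\geq4$. So the coefficient $\theta^3\widehat{g_d}$ of $q^d$ in $\Delta^3\widehat g$ has a pole, contrary to the assumption.
\end{proof}

\subsection{Three relations}

\begin{proposition}\label{onepoint}
The series $\psi$ satisfies (\ref{string}).
\end{proposition}
\begin{proof}
By (\ref{initial}), the series $D^2\psi-z^2(D^3F)\psi$ is divisible by $z^4$. By (\ref{second}), Lemma \ref{vanish} applies to it.
\end{proof}

\begin{proposition}\label{twopoint}
We have
\begin{equation}\label{Cformula}
(z+u)\,C(z,u)=zu\big(z\,\psi(z)D\psi(u)+u\,\psi(u)D\psi(z)\big).
\end{equation}
Consequently, $C(z,-z)=z^2D^{-1}\big(\psi D^2\psi-(D\psi)^2\big)$.
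\end{proposition}
\begin{proof}
We apply the transform $g\mapsto\widehat g$ in the variable $z$, and work coefficientwise in $u$. We have $O_\lambda=(E_\lambda(u)-1)/4\sinh^2(u\hbar/2)$. So the $\hbar^0$-term of the second assertion of Proposition \ref{loop} reads
$$u^{-2}\Delta\,\widehat C+\tfrac12e^{ux}(U-\Delta)\in\cP.$$
Thus $\widehat C-\frac12u^2e^{ux}\in\cP_1$. Applying $u-\partial_x$, we see that the transform of $(z+u)C$ lies in $\cP_3$.

By (\ref{initial}),
$$(z+u)C=z^2u\,D\psi(u)+z^3\beta(u)+O(z^4)$$
for some series $\beta$, which is even since $C(-z,-u)=C(z,u)$. Also $z^2\psi(z)=z^2+O(z^4)$ and $zD\psi(z)=z^3Dr+O(z^5)$. By (\ref{second}) and Lemma \ref{vanish},
$$Dr\cdot\big((z+u)C-z^2u\,\psi(z)D\psi(u)\big)=\beta(u)\,zD\psi(z).$$
As $Dr\neq0$, the difference of the two sides of (\ref{Cformula}) is therefore odd in $z$ and even in $u$. It is also symmetric in $z$ and $u$, so it vanishes.

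Applying $D$ to (\ref{Cformula}) and using (\ref{string}), we obtain
$$DC=zu\,D\psi(z)D\psi(u)+z^2u^2(D^3F)\,\psi(z)\psi(u).$$
Set $u=-z$. Since $C$ vanishes at $q=0$, the last assertion follows.
\end{proof}

\begin{proposition}\label{genusone}
We have $\psi^1=z^2\big(\psi\,DF_1+\frac1{12}D\psi\big)$.
\end{proposition}
\begin{proof}
By (\ref{cumulant}) and Proposition \ref{loop},
\begin{equation}\label{ordertwo}
\Delta\,\widehat{\psi^1}+\tfrac12UB\in\cP.
\end{equation}
We determine the most singular part of $B$. By (\ref{first}),
\begin{gather*}
\chi_{xx}\equiv-\frac{UU_x^2}{\Delta^3},\qquad D\chi_x\equiv-\frac{UU_xV}{\Delta^3}\pmod{\cP_1},\\
D\chi_{xx}\equiv\frac{3U^2U_x^2V}{\Delta^5}\pmod{\cP_3}.
\end{gather*}
Equation (\ref{Cformula}) gives $B_x=2\chi_{xx}D\chi_x$. So the even series
$$\widetilde B=B+\frac{UU_x^2V}{2\Delta^4}$$
satisfies $\widetilde B_x\in\cP_4$.

Both $U/x$ and $U_x$ are even units of $\cP$. Hence the even part of $\cP$ is $\Lambda[[U^2,q]]=\Lambda[[\Delta^2,q]]$, and its odd part is $UU_x\Lambda[[\Delta^2,q]]$. It follows that
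$$\widetilde B_x\equiv\gamma_0\frac{\Delta_x}{\Delta^3}+\gamma_1\frac{\Delta_x}{\Delta}\pmod{\cP}$$
for some $\gamma_0,\gamma_1\in\Lambda[[q]]$. Taking the coefficient of $x^{-1}$ gives $\gamma_1=0$. Integrating, we obtain $\widetilde B\in\cP_2$.

Now (\ref{ordertwo}) gives
$$\widehat{\psi^1}\equiv\frac{U^2U_x^2V}{4\Delta^5}\equiv\frac1{12}D\chi_{xx}\pmod{\cP_3}.$$
So the transform of $\psi^1-z^2(\psi\,DF_1+\frac1{12}D\psi)$ lies in $\cP_3$. This series is divisible by $z^4$ by (\ref{initial}), and it vanishes by Lemma \ref{vanish}.
\end{proof}

\subsection{Proof of Theorem \ref{hierarchy}}
By (\ref{hooks}),
$$\partial_j\log\sum_\lambda\mathsf w_\lambda=\Big\langle\sum_\square(\hbar h(\square))^{2j}\Big\rangle=(2j)!\,[z^{2j}]\,\frac{\langle E(z)E(-z)\rangle-1}{8\sinh^2(z\hbar/2)}.$$
Compare this with (\ref{expansion}). The coefficient of $\hbar^{-2}$ is (\ref{Feq}). The coefficient of $\hbar^0$ is
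$$\partial_jF_1=\frac{(2j)!}{2}\,[z^{2j+2}]\Big(2\psi\psi^1+C(z,-z)-\frac{z^2}{12}\psi^2\Big).$$
Substituting Propositions \ref{twopoint} and \ref{genusone} and multiplying by $24H$ gives (\ref{Heq}). \qed

\section{Positivity of Chern numbers}\label{secpos}

\subsection{Comparing the flows}
Write $r=\sum_{a\geq1}r_aq^a$ and $H=\sum_{a\geq0}h_aq^a$, so that $r_a=a^{-3}\int_{K_a}\Theta$ and $h_a=\int_{S^{[a]}}\Theta$. Solving (\ref{string}) recursively gives
\begin{equation}\label{psisum}
[z^{2m}]\psi=\sum_{a_1,\ldots,a_m\geq1}P(a_1,\ldots,a_m)^2\prod_ir_{a_i}q^{a_i},\qquad P(a)=\prod_{i=1}^m\frac{a_i}{a_1+\cdots+a_i}.
\end{equation}
Induction on $m$ shows that the sum of $P$ over all $m!$ permutations of its arguments is $1$.

In this subsection we regard the $r_a$ and $h_a$ as independent variables. Equations (\ref{Feq}), (\ref{Heq}) and (\ref{psisum}) then define derivations $\partial_j$ of the polynomial ring in these variables, and evaluation in $\Lambda$ carries them to $\partial/\partial t_j$. We write $f\preceq g$ if $g-f$ has nonnegative coefficients.

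\begin{proposition}\label{flows}
Let $n,j\geq1$ and set $\ell=1+\log n$. Then $\partial_jr_n\succeq0$ and $\partial_jh_n\succeq0$. Moreover,
\begin{equation}\label{lower}
\partial_1^jr_n\succeq\frac{(3n)^j}{j+1}[q^n]\,r^{j+1},\qquad \partial_1^jh_n\succeq(3n)^j[q^n]\,r^jH,
\end{equation}
and
\begin{equation}\label{ratio}
\partial_jr_n\preceq j\Big(\frac{2\ell}{n}\Big)^{j-1}\partial_1^jr_n,\qquad
\partial_jh_n\preceq10j\Big(\frac{2\ell}{n}\Big)^{j-1}\partial_1^jh_n .
\end{equation}
\end{proposition}
\begin{proof}
Nonnegativity of $\partial_jr_n$ is clear from (\ref{psisum}). Writing $\psi=\sum_a\psi_aq^a$, we have
$$D^{-1}\big(\psi D^2\psi-(D\psi)^2\big)=\sum_{a+b>0}\frac{(a-b)^2}{2(a+b)}\psi_a\psi_b\,q^{a+b},$$
which lies between $0$ and $\frac12D(\psi^2)$. Since $[z^{2j}]\psi^2$ is divisible by $q$, equation (\ref{Heq}) gives
\begin{equation}\label{Hbound}
0\preceq\partial_jH\preceq7\,(2j)!\,[z^{2j}]\,D(\psi^2H).
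\end{equation}

We next prove (\ref{lower}). By (\ref{psisum}), we have $[z^2]\psi=r$ and $[z^4]\psi\succeq r^2/4$. Hence
$$\partial_1r\succeq\tfrac32D(r^2),\qquad \partial_1H=4rDH+(28Dr-4r)H\succeq3D(rH).$$
Let $\delta$ be the derivation with $\delta r=\frac32D(r^2)$ and $\delta H=3D(rH)$. Both $\delta$ and $\partial_1-\delta$ preserve nonnegativity, so $\partial_1^j-\delta^j$ does as well. Induction on $j$ gives
$$\delta^jr=\frac{3^j}{j+1}D^j(r^{j+1}),\qquad\delta^jH=3^jD^j(r^jH),$$
which proves (\ref{lower}).

For (\ref{ratio}), we may assume that $j\geq2$. By (\ref{psisum}),
$$[z^{2m}]\psi^2=\sum_{a_1,\ldots,a_m}\sum_{d=0}^mQ_d(a)^2\prod_ir_{a_i}q^{a_i},\qquad Q_d(a)=P(a_1,\ldots,a_d)\,P(a_{d+1},\ldots,a_m).$$
The average of $Q_d$ over the permutations of $a$ is $1/(d!\,(m-d)!)$.

Suppose that $\sum_ia_i\leq n$. For $i\geq2$, the $i$th factor of $P$ is at most $\log(a_1+\cdots+a_i)-\log(a_1+\cdots+a_{i-1})$. So $Q_d$ is a product of $m$ numbers in $(0,1]$ whose sum is at most $2\ell$. By the inequality of arithmetic and geometric means,
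$$Q_d\leq\min(1,2\ell/m)^m\leq(2\ell/m)^{j-1}\qquad\text{for }m\geq j-1.$$
For such $m$ we conclude that, in $q$-degrees at most $n$,
$$[z^{2m}]\psi^2\preceq\frac{2^m}{m!}\Big(\frac{2\ell}{m}\Big)^{j-1}r^m .$$
Use this with $m=j+1$ in (\ref{Feq}) and with $m=j$ in (\ref{Hbound}). Comparing with (\ref{lower}), we obtain
$$\partial_jr_n\preceq\frac{\eta_j}{(j+1)^{j-1}}\Big(\frac{2\ell}{n}\Big)^{j-1}\partial_1^jr_n,\qquad
\partial_jh_n\preceq\frac{7\eta_j}{j^{j-1}}\Big(\frac{2\ell}{n}\Big)^{j-1}\partial_1^jh_n,$$
where
$$\eta_j=\Big(\frac23\Big)^j(j+1)(j+2)\cdots(2j)\leq\Big(j+\frac13\Big)^j .$$
Since $(j+\frac13)^2\leq j(j+1)$ and $7e^{1/3}<10$, this proves (\ref{ratio}).
\end{proof}

\subsection{Proof of Theorem \ref{small}}\label{secproofsmall}
Substitute
\begin{equation}\label{subst}
t_j=\frac{(-1)^{j-1}}{j}\sum_iy_i^j .
\end{equation}
On a hyper-K\"ahler manifold, $\Theta$ becomes $\prod_i\big(\sum_ky_i^kc_{2k}\big)$. So the coefficient of $\prod_iy_i^{\nu_i}$ in $\int\gamma\,\Theta$ is $\int\gamma\,c_{2\nu}$, for any class $\gamma$.

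The polynomials $\partial_jr_n$ and $\partial_1^jr_n$ involve only the $r_a$ with $a<n$. The polynomials $\partial_jh_n$ and $\partial_1^jh_n$ involve only the $r_a$ with $a\leq n$ and the $h_a$ with $a<n$. By hypothesis, the variables relevant to $X$ have nonnegative coefficients after the substitution (\ref{subst}). Set $\kappa=1$ if $X=K_n$ and $\kappa=10$ if $X=S^{[n]}$. Proposition \ref{flows} then gives
\begin{equation}\label{key}
0\leq\int_Xp_j\,c_{2\nu}\leq\kappa j\Big(\frac{2\ell}{n}\Big)^{j-1}\int_Xc_2^j\,c_{2\nu}
\end{equation}
for all $j\geq1$ and all partitions $\nu$.

For $0\leq i\leq k$, set
$$J_i=\int_Xc_{2i}\,c_2^{k-i}\,c_{2\mu}.$$
By (\ref{lower}), the polynomial $\partial_1^kr_n$ contains the monomial $r_1^kr_{n-k}$, and $\partial_1^kh_n$ contains $r_1^kh_{n-k}$. We have $r_1=1$, and $c_{2\mu}$ has positive integral on $K_{n-k}$ or $S^{[n-k]}$, respectively. Hence $J_0=J_1>0$. This settles the case $k=1$.

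Otherwise, set $\tau=4k\ell/n$. By assumption, $\tau\leq1/5$ if $\kappa=1$, and $\tau\leq1/41$ if $\kappa=10$. We prove by induction that
$$i\,J_i\geq\tfrac12J_{i-1}>0\qquad(1\leq i\leq k).$$
If this holds for indices less than $i$, then $J_{i-j}\leq(2k)^{j-1}J_{i-1}$ for $1\leq j\leq i$. Expand $i\,c_{2i}$ by (\ref{newton}). The term $j=1$ contributes $J_{i-1}$. By (\ref{key}), the other odd terms are nonnegative, and each even term has absolute value at most $\kappa j\tau^{j-1}J_{i-1}$. Therefore
$$i\,J_i\geq J_{i-1}\Big(1-\kappa\sum_{j\ \mathrm{even}}j\tau^{j-1}\Big)=J_{i-1}\Big(1-\frac{2\kappa\tau}{(1-\tau^2)^2}\Big)\geq\frac12J_{i-1}.$$
This completes the induction, and so $J_k>0$. \qed

\medskip
In a counterexample of least dimension, every factor $c_{2k}$ must therefore have $k>n/M\ell$. The sum of these $k$ is at most $n$, so there are fewer than $M\ell$ factors. This proves Corollary \ref{reduction}.

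\section{Chern classes on collision loci}\label{seccoll}

\subsection{Characters of the symmetric group}
For $|\lambda|=n\geq N$, set
$$\Ch_N(\lambda)=\frac{n!}{(n-N)!}\,\frac{\chi^\lambda(N,1^{n-N})}{\chi^\lambda(1^n)},$$
where $\chi^\lambda$ is the irreducible character of the symmetric group. Set $\Ch_N(\lambda)=0$ if $n<N$.

When $\eps_1=-\eps_2$, there is an identification of the localized equivariant cohomology of $\bigsqcup_n(\C^2)^{[n]}$ with the ring of symmetric functions \cite{V}. It sends the fixed points to multiples of the Schur functions. For odd $m$, it sends $\fq_m(1)$ to multiplication by $\eps_2^{-1}$ times the $m$th power sum. We have
$$[W_N]=\frac{\fq_N(1)\,\fq_1(1)^{n-N}}{(n-N)!}|0\rangle,\qquad 1=\frac{\fq_1(1)^n}{n!}|0\rangle.$$
So for odd $N\geq3$, the class $[W_N]$ restricts to $(i\hbar)^{N-1}\Ch_N(\lambda)$ at $\lambda$.

Frobenius' formula, in the form given in \cite{Bi}, states that
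$$\hbar^{N+1}\Ch_N(\lambda)=-\frac1N[x^{-1}]\prod_{d=0}^{N-1}Y_\lambda(x-d\hbar),\qquad Y_\lambda(x)=\frac{\prod_i(x-a_i)}{\prod_i(x-b_i)},$$
where we expand at $x=\infty$. By the bound on cumulants, the average of the product tends to $Y^N$ as $\hbar\to0$, where
$$Y=e^{\phi},\qquad \phi=\psi(-\partial_x)\log x=\log x-rx^{-2}+O(x^{-4}).$$
Set $\rho_N=-N^{-2}[x^{-1}]Y^N$. Then $\rho_1=r$, and $\rho_N=0$ for even $N$. For odd $N\geq3$, the coefficient of $s$ in Proposition \ref{compare} gives
\begin{equation}\label{rho}
\rho_N=\frac{(-1)^{(N-1)/2}}{N}\sum_n\frac{q^n}{n^4}\int_{W_N\cap K_n}\Theta(T_{K_n}).
\end{equation}

\subsection{Proof of Theorem \ref{collision}}
By Lagrange inversion,
$$x=Y+\sum_{N\geq1}N\rho_NY^{-N}.$$
Write $q=e^\xi$. Equation (\ref{string}) gives $\phi_{\xi\xi}=(D^3F)\phi_{xx}$. In other words, the form $\phi_\xi\,dx+(D^3F)\phi_x\,d\xi$ is closed. In the coordinates $(\phi,\xi)$, this form is
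$$-x_\xi\,d\phi+\frac{D^3F-x_\xi^2}{x_\phi}\,d\xi .$$
The $\phi$-derivative of the coefficient of $d\xi$ is therefore $-x_{\xi\xi}$. That coefficient involves only negative powers of $Y$, so integration gives
$$D^3F-x_\xi^2=x_\phi\sum_{N\geq1}D^2\rho_N\,Y^{-N}.$$
Here $x_\phi=Y-\sum_NN^2\rho_NY^{-N}$ and $x_\xi=\sum_NN\,D\rho_N\,Y^{-N}$. For $N\geq3$, the coefficient of $Y^{1-N}$ reads
$$D^2\rho_N=\sum_{i+j=N-1}\big(i^2\rho_i\,D^2\rho_j-ij\,D\rho_i\,D\rho_j\big).$$
Write $\rho_N=\sum_n\rho_{N,n}q^n$. Symmetrizing the right-hand side, we obtain
\begin{equation}\label{general}
n^2\rho_{N,n}=\frac12\sum_{i+j=N-1}\ \sum_{a+b=n}(ib-ja)^2\rho_{i,a}\,\rho_{j,b}.
\end{equation}

Now set $t_j=(-1)^{j-1}/j$, so that $\Theta$ is the total Chern class. The Euler characteristic of $K_n$ is $n^3\sum_{d|n}d$ by \cite{GS}. Together with (\ref{rho}), this shows that $\rho_{N,n}=I(N,n)$ for all odd $N$, which proves (\ref{squares}).

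By induction, all $I(N,n)$ are nonnegative. For $n\geq N$, the sum in (\ref{squares}) contains the term
$$(n-N+1)^2\,I(N-2,n-1)\,I(1,1),$$
which is positive by induction on $N$. \qed

\medskip
Equation (\ref{general}) holds for arbitrary $t_j$. Using the substitution (\ref{subst}), it shows that if Conjecture \ref{conj} holds for $K_m$ with $m<n$, then every Chern monomial of complementary degree has sign $(-1)^{(N-1)/2}$ on $W_N\cap K_n$, for all odd $N$ with $3\leq N\leq n$.

\end{document}
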